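\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{\bf Occupation times of age-dependent critical branching\\ particle systems in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
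We consider a Poisson system of particles in $\Rd$ with symmetric $\alpha$-stable motion, critical branching in the normal domain of attraction of a $(1+\beta)$-stable law ($0<\beta\le1$), and general lifetimes. For lifetimes with a power tail of any index $\gamma>0$ we determine the long-time behaviour of the occupation time in every dimension. A functional limit theorem was known for binary branching, $\gamma<1$ and $\alpha\gamma<d<\alpha(1+\gamma)$. Above $d=\alpha(\gamma\wedge1)/\beta$ the fluctuation limit is a $(1+\beta)$-stable process, a generalized Wiener process, or a sum of the two. At that dimension, for $\gamma\neq1$, the law of large numbers has a random limit. Below it the occupation time has a $1/(1+\beta)$-stable limit, up to a second threshold beyond which bounded sets are almost surely eventually empty. For finite variance branching and arbitrary lifetimes, we show that the occupation time is asymptotically normal if and only if the renewal function is $o(T^{d/\alpha})$.
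\end{abstract}

\section{Introduction}

This paper concerns the occupation time of the following population in $\Rd$. At time $0$, particles of age $0$ are placed according to a Poisson field whose intensity is Lebesgue measure $\Lambda$. Each particle follows the symmetric $\alpha$-stable process with generator $-(-\Delta)^{\alpha/2}$, $0<\alpha\le2$, for a lifetime $S\in(0,\infty)$ with distribution function $F$. It is then replaced, at its last position, by a random number of newborns with generating function $h$. Motions, lifetimes and offspring numbers are independent. We assume throughout that $h'(1)=1$ and
\begin{equation}\label{g}
g(s):=h(1-s)-(1-s)\sim c\,s^{1+\beta}\quad\mbox{as }s\downarrow0,
\end{equation}
where $c>0$ and $0<\beta\le1$. For $\beta=1$ this says that the offspring variance is $2c$; binary branching has $c=1/2$. We write $\bar F=1-F$, and $U=\sum_{n\ge1}F^{*n}$ for the renewal function.

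Let $Z(t)$ be the counting measure of the particles alive at time $t$, and $\la\varphi,\mu\ra=\int\varphi\,d\mu$. Since $\E Z(t)=\Lambda$, the occupation time and its rescaled fluctuation are
\[
J(t)=\int_0^tZ(s)\,ds,\qquad \J_T(t)=\frac{J(Tt)-Tt\Lambda}{H_T},
\]
where $H_T$ is a norming.

For exponential lifetimes and $d>\alpha/\beta$, the limits of $\J_T$ were found by Bojdecki, Gorostiza and Talarczyk \cite{BGT12,BGT3,BGT4}. Mi\l o\'s \cite{Mi} treated other offspring laws of finite variance, and Talarczyk \cite{Ta} the case $d=\alpha/\beta$. For $\beta<1$ and $d\ge\alpha(1+\beta)/\beta$ the limit has jumps, and it is asked in \cite{BGT4} whether tightness holds in the $M_1$ topology.

Less is known for other lifetimes. Suppose that
\begin{equation}\label{tail}
\bar F(t)\sim\ell\,t^{-\gamma}\quad\mbox{as }t\to\infty,\qquad \ell,\gamma>0.
\end{equation}
For $\gamma<1$, Vatutin and Wakolbinger \cite{VW} showed that $Z(t)$ dies out locally in probability if $d<\alpha\gamma/\beta$ and has a Poisson limit if $d>\alpha\gamma/\beta$. At $d=\alpha\gamma/\beta$ the limit is mixed Poisson \cite{FVW}. Laws of large numbers for $J$ appear in \cite{LM}. The closest work to the present one is that of L\'opez-Mimbela, Murillo-Salas and Ram\'{\i}rez-Gonz\'alez \cite{LMR}. They take binary branching and absolutely continuous $F$. For $\gamma<1$ and $\alpha\gamma<d<\alpha(1+\gamma)$ they prove that $\J_T$ converges to a weighted sub-fractional Brownian motion. They also treat finite mean lifetimes for $\alpha<d<2\alpha$, and announce results for larger $d$ without proof (see Remark \ref{rem1}). Their limit process is studied further in \cite{RG}, and a version with immigration, for $\alpha<d<\alpha(1+\gamma)$, in \cite{KLS}.

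Here we treat all values of $(d,\alpha,\beta,\gamma)$ under (\ref{g}) and (\ref{tail}), with no smoothness assumption on $F$. For $\beta=1$ and $\gamma<1$ the result is the following table, whose third line contains the main theorem of \cite{LMR}.
\begin{center}
\begin{tabular}{lll}
dimension & norming & limit\\ \hline
$d<\alpha\gamma$ & $T^{1-\gamma+d/\alpha}$, no centering & increasing $1/2$-stable process\\
$d=\alpha\gamma$ & $T$, no centering & increasing infinitely divisible process\\
$\alpha\gamma<d<\alpha(1+\gamma)$ & $T^{(2+\gamma-d/\alpha)/2}$ & weighted sub-fractional Brownian motion\\
$d=\alpha(1+\gamma)$ & $T^{1/2}$ & independent sum of the adjacent two\\
$d>\alpha(1+\gamma)$ & $T^{1/2}$ & generalized Wiener process
\end{tabular}
\end{center}
The first line describes a system that dies out locally in probability, and whose occupation time nevertheless grows like a power of $T$.

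As in the papers above, we work with Laplace functionals. Three arguments allow us to cover the whole range. An $L^{1+\beta}$ estimate linearizes the equation for the Laplace functional as soon as $U(T)=o(T^{d\beta/\alpha})$. In low dimensions, a comparison with constant solutions reduces it to an algebraic equation. Tightness follows from the association of the increments of $J$, by arguments due to Newman and Wright \cite{NW} and Louhichi and Rio \cite{LR}. This needs no moments beyond the first, and it answers the $M_1$ question of \cite{BGT4} for nonnegative test functions.

Section 2 states the results, Section 3 contains the estimates for the Laplace functional, and Section 4 the proofs of the theorems.

\section{Main results}

We use the abbreviations
\[
p=1+\beta,\qquad \rho=d\beta/\alpha,\qquad \delta=\min(d/\alpha,1).
\]
The stable motion is $\xi$, with density $k_t$ and semigroup $\T_t$. Put $K_t=\int_0^tk_s\,ds$ and $G_t=\int_0^t\T_s\,ds$, both zero for $t\le0$. For $d>\alpha$, the operator $G=G_\infty$ has kernel $C_{d,\alpha}|x|^{\alpha-d}$. The area of the unit sphere is $\omega_d$. The Schwartz space is $\Sc$, with dual $\Sc'$ and nonnegative cone $\Sc_+$. As $T\to\infty$, $\Rightarrow_f$ denotes convergence of finite-dimensional distributions, and $\Rightarrow_C$ weak convergence in $C([0,\Upsilon],\Sc')$ for every $\Upsilon>0$.

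Recall \cite[Section 8.6]{BGTe} that $U(T)\sim T/\E S$ if $\E S<\infty$. Under (\ref{tail}), $U(T)\sim T^\gamma/(\ell\,\Gamma(1-\gamma)\Gamma(1+\gamma))$ if $\gamma<1$, and $U(T)\sim T/(\ell\log T)$ if $\gamma=1$.

\subsection{Fluctuation limit theorems}

Let $U$ be regularly varying with index $\nu\in(0,1]$. Let $\mathsf M$ be the centered, independently scattered $p$-stable random measure on $\Rd\times\R_+$, totally skewed to the right (Gaussian if $p=2$), such that
\[
\E e^{-\mathsf M(\phi)}=\exp\Big\{c\iint\phi(x,r)^p\,dx\,d(r^\nu)\Big\},\qquad\phi\ge0.
\]
Define a scale $b_T$ and a process $\mathcal X$ by
\[
\begin{array}{lll}
b_T^p=U(T)T^{p-\rho},&\la\varphi,\mathcal X(t)\ra=\la\varphi,\Lambda\ra\int K_{t-r}(x)\,\mathsf M(dx,dr),&\mbox{if }\rho<p,\\[1ex]
b_T^p=U(T)\log T,&\la\varphi,\mathcal X(t)\ra=\la\varphi,\Lambda\ra\,C_{d,\alpha}(\omega_d/\alpha)^{1/p}\,\mathsf M([0,1]^d\times[0,t]),&\mbox{if }\rho=p,\\[1ex]
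b_T^p=U(T),&\la\varphi,\mathcal X(t)\ra=\int G\varphi(x)\one_{[0,t]}(r)\,\mathsf M(dx,dr),&\mbox{if }\rho>p.
\end{array}
\]
For $d>\alpha$, let $\mathcal W$ be an $\Sc'$-valued Wiener process, independent of $\mathsf M$, with covariance $2(s\wedge t)\int\varphi\,G\psi\,dx$.

\begin{theorem}\label{T1}
Let $U$ be regularly varying with index $\nu\in(0,1]$, and let $U(T)=o(T^\rho)$. Choose $H_T$ so that $\sqrt T/H_T\to a$ and $b_T/H_T\to b$, with $a,b$ finite and not both zero. (If $d\le\alpha$, then $a=0$.) Put $\J=a\mathcal W+b\mathcal X$.
\begin{enumerate}
\item[(i)] $\J_T\Rightarrow_f\J$.
\item[(ii)] If $\beta=1$, or $\rho<p$, or $b=0$, then $\J_T\Rightarrow_C\J$.
\item[(iii)] In the remaining case $\J$ has jumps. For each $\varphi\in\Sc_+$ and $\Upsilon>0$, $\la\varphi,\J_T\ra$ converges weakly to $\la\varphi,\J\ra$ in $D([0,\Upsilon],\R)$ with the $M_1$ topology.
\end{enumerate}
\end{theorem}

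\begin{remark}\label{rem1}
(a) Assume (\ref{tail}) with $\gamma<1$ and $\rho>\gamma$, so that $\nu=\gamma$. If $\gamma>p/2$, then $a=0$ in all dimensions. If $\gamma<p/2$, the limit is a multiple of $\mathcal X$ for $\rho<\gamma+p/2$, a multiple of $\mathcal W$ for $\rho>\gamma+p/2$, and a combination of both at equality. So the limit can be Gaussian although the offspring variance is infinite.

(b) For $\beta=1$ and $d<2\alpha$, the covariance of $\mathcal X$ is
\[
2c\,k_1(0)\la\varphi,\Lambda\ra\la\psi,\Lambda\ra\int_0^{s\wedge t}\int_0^{s-r}\!\int_0^{t-r}(u+u')^{-d/\alpha}\,du\,du'\,d(r^\nu).
\]
This recovers Theorems 2.1 and 2.2 of \cite{LMR}. Remark 2.3 of the arXiv version of that paper announces a Brownian limit for $d>\alpha(1+\gamma)$, which Theorem \ref{T1} confirms. For $d=\alpha(1+\gamma)$ it announces a combination of the covariances $(s\wedge t)^\gamma$ and $s\wedge t$. Such a combination is not self-similar. Theorem \ref{T1} shows that the first term should be the kernel displayed above.
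\end{remark}

For finite variance, the condition $U(T)=o(T^\rho)$ is exactly what the central limit theorem requires.

\begin{theorem}\label{T2}
Let $\beta=1$, let $F$ be arbitrary, and let $0\ne\varphi\in\Sc_+$. Then
\[
\frac{\la\varphi,J(T)\ra-T\la\varphi,\Lambda\ra}{(\mathrm{Var}\,\la\varphi,J(T)\ra)^{1/2}}
\]
converges in law to a standard normal variable if and only if $U(T)=o(T^{d/\alpha})$.
\end{theorem}

\subsection{Critical and low dimensions}

\begin{theorem}\label{T3}
Let $U(T)\sim\kappa T^\rho$ with $0<\kappa<\infty$, and put $m(dr)=\kappa\,d(r^\rho)$. Then $T^{-1}J(T\cdot)\Rightarrow_C Y\Lambda$. The process $Y$ is continuous, nondecreasing and infinitely divisible. For $t>0$, $Y(t)$ is nonconstant with mean $t$. For $\lambda_i\ge0$,
\begin{equation}\label{LY}
\log\E e^{-\sum_i\lambda_iY(t_i)}=-\sum_i\lambda_it_i+c\int_0^\infty\|V(r)\|_p^p\,m(dr),
\end{equation}
where $V$ is the unique nonnegative solution in $C(\R_+,L^p(\Rd))$ of
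\begin{equation}\label{V}
V(r)=\sum_i\lambda_iK_{t_i-r}-c\int_0^\infty\T_u\big[V(r+u)^p\big]\,m(du).
\end{equation}
\end{theorem}

For the low dimensions, let $\mathsf N$ be the positive, independently scattered $1/p$-stable random measure on $\Rd$ with
\[
\E e^{-\mathsf N(\phi)}=\exp\Big\{-\int(\phi(y)/c)^{1/p}\,dy\Big\},\qquad\phi\ge0.
\]

\begin{theorem}\label{T4}
Let $\rho<1$ and put $\gamma_*=\rho+\delta$.
\begin{enumerate}
\item[(i)] Let $\bar F$ be regularly varying with index $-\gamma$, where $\rho<\gamma<\gamma_*$, and let $H_T=T^{1+\rho}\bar F(T)$. Then $J(T\cdot)/H_T\Rightarrow_CY\Lambda$, where
\[
Y(t)=\int_{\Rd}\int_0^ts^{-\gamma}k_s(y)\,ds\;\mathsf N(dy).
\]
\item[(ii)] Let (\ref{tail}) hold with $\gamma=\gamma_*$, let $d=1<\alpha$, and let $H_T=T^{1-1/\alpha}$. Then $J(T\cdot)/H_T\Rightarrow_CY\Lambda$, where $Y(t)=\sum_jL_j(t\wedge s_j)$. Here, given $\mathsf N$, the points $(y_j,s_j,\xi^j)$ form a Poisson process with intensity $\mathsf N(dy)\,\ell\gamma s^{-\gamma-1}ds\,\PP_y(d\xi)$, and $L_j$ is the local time (occupation density) of $\xi^j$ at $0$.
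\item[(iii)] Let (\ref{tail}) hold with $\gamma=\gamma_*$, let $d\ge\alpha$, and let $H_T=(\log T)^p$. Then $J(T\cdot)/H_T\Rightarrow_fY\Lambda$ on $(0,\infty)$, where $Y$ is constant in time and
\[
\E e^{-\lambda Y}=\exp\Big\{-\frac{\omega_d}\alpha\Big(\frac{\ell B\lambda}c\Big)^{1/p}\Big\},\qquad B=\int_0^\infty s^{-\gamma}k_s(e)\,ds,\quad|e|=1.
\]
\item[(iv)] If $\E S^{\gamma'}<\infty$ for some $\gamma'>\gamma_*$, then almost surely each bounded set is empty from some time on, and its total occupation time is finite.
\end{enumerate}
\end{theorem}

\begin{remark}
(a) In (i)--(iii), $\la\varphi,J(\infty)\ra=\infty$ almost surely for $0\ne\varphi\in\Sc_+$. Indeed, it is a Poisson sum of finite terms, so it is finite with probability $0$ or $1$, and the limits are not zero. The threshold $\gamma_*$ is therefore sharp. Part (iv) includes exponential lifetimes for all $\alpha$ and $d<\alpha/\beta$. For the case $\alpha=2$, and a discussion of $\alpha<2$, see \cite{BGT5}.

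(b) Under (\ref{tail}) the theorems are exhaustive. Theorem \ref{T1} applies if $\rho>\gamma\wedge1$ or $\rho=\gamma=1$, Theorem \ref{T3} if $\rho=\gamma\wedge1$ and $\gamma\ne1$, and Theorem \ref{T4} if $\rho<\gamma\wedge1$. They also cover all dimensions when $S$ has moments of all orders. We do not treat slowly varying factors in (\ref{g}), nor all such factors in (\ref{tail}) on the borderlines $\rho=\gamma\wedge1$ and $\gamma=\gamma_*$.
\end{remark}

\section{Laplace functional}

The letter $C$ denotes positive constants that may change from line to line. We use the following standard bounds, in which $\varphi\in\Sc_+$:
\begin{gather}
k_t(x)\le \frac{Ct}{(t^{1/\alpha}+|x|)^{d+\alpha}},\qquad \T_t\varphi(x)\le \frac{C(1+t)}{((1+t)^{1/\alpha}+|x|)^{d+\alpha}},\label{heat}\\
\|\T_t\psi\|_p\le Ct^{-\rho/p}\|\psi\|_1,\qquad \PP_0\Big(\sup_{s\le t}|\xi_s|>R\Big)\le CtR^{-\alpha}.\label{Lp}
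\end{gather}
If $\varphi\ne0$, then also $\T_t\varphi\ge C^{-1}t^{-d/\alpha}$ on any fixed ball, for $t\ge1$. Put $f(s)=s-g(s)=1-h(1-s)$. This function is concave and nondecreasing on $[0,1]$, with $f(0)=0$ and $1-f\ge h(0)>0$. By (\ref{g}), $C^{-1}s^p\le g(s)\le Cs^p$ on $[0,1]$.

Let $\varphi\in\Sc_+$, and let $\Psi$ be measurable with $0\le\Psi(x,s)\le H_T^{-1}\varphi(x)\one_{[0,T]}(s)$. Let $Z^{x,r}$ be the family of one particle born at $x$ at time $r$. Define
\[
v(x,r)=1-\E\exp\Big\{-\int_r^\infty\la\Psi(\cdot,s),Z^{x,r}(s)\ra\,ds\Big\},\qquad A_u=\int_0^u\Psi(\xi_s,r+s)\,ds,
\]
and $w(x,r)=\E_xA_\infty$. We often write $v(r)$ for $v(\cdot,r)$. Further put
\[
\bar w=H_T^{-1}G_T\varphi,\qquad\ve_T=\|\bar w\|_\infty,\qquad I_T=\iint\Psi w\,dx\,dr,\qquad\Gamma_T=\int_0^T(1+s)^{-d/\alpha}ds.
\]
Then $w\le\bar w$, and (\ref{heat}) gives
\begin{equation}\label{epsI}
\ve_T\le C\Gamma_T/H_T,\qquad I_T\le CT\Gamma_T/H_T^2.
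\end{equation}
For $X_\Psi=\int_0^\infty\la\Psi(\cdot,s),Z(s)-\Lambda\ra\,ds$, the Poisson formula reads
\begin{equation}\label{poisson}
\log\E e^{-X_\Psi}=\int_{\Rd}\big(w(x,0)-v(x,0)\big)\,dx.
\end{equation}
Equation (\ref{ren}) below is Proposition 3.1 of \cite{LMR}. We include a short proof.

\begin{proposition}
We have $0\le v\le w$, and
\begin{align}
v(x,r)&=\E_x\big[1-e^{-A_S}+e^{-A_S}f(v(\xi_S,r+S))\big],\label{first}\\
v(x,r)&=\E_x\big[1-e^{-A_\infty}\big]-\int_0^T\E_x\big[e^{-A_u}g(v(\xi_u,r+u))\big]\,dU(u).\label{ren}
\end{align}
\end{proposition}
\begin{proof}
Conditioning on the life of the first particle gives (\ref{first}). Let $W_n$ be the sum of $n$ independent lifetimes, independent of $\xi$, and $v_n=v(\xi_{W_n},r+W_n)$. Since $1-f(s)=(1-s)+g(s)$, iterating (\ref{first}) yields
\[
1-v(x,r)=\E_x\big[e^{-A_{W_n}}(1-v_n)\big]+\sum_{j=1}^n\E_x\big[e^{-A_{W_j}}g(v_j)\big].
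\]
Now $W_n\to\infty$, and $v$ vanishes after time $T$. This gives (\ref{ren}), and hence $v\le w$.
\end{proof}

\begin{lemma}\label{Lexp}
For $0\le t\le\infty$, $0\le u\le T$ and $\psi\ge0$,
\begin{gather}
(1-\ve_T)\,\E_xA_t\le\E_x\big[1-e^{-A_t}\big]\le\E_xA_t,\label{kac}\\
\int\E_x\big[(1-e^{-A_u})\psi(\xi_u)\big]\,dx\le\ve_T\|\psi\|_1.\label{dual}
\end{gather}
Moreover, with $o(1)$ terms that tend to $0$ as $\ve_T\to0$,
\begin{equation}\label{expansion}
\log\E e^{-X_\Psi}=(1+o(1))I_T+(c+o(1))\int_0^T\|v(r)\|_p^p\,dU(r).
\end{equation}
\end{lemma}
\begin{proof}
For $n\ge2$ we have $A_t^n=n(n-1)\int_0^tA_s^{n-2}(A_t-A_s)\,dA_s$. The Markov property then gives $\E_xA_t^n\le n\ve_T\E_xA_t^{n-1}$. The case $n=2$ proves (\ref{kac}). By symmetry of $\T_s$, the left side of (\ref{dual}) is at most $H_T^{-1}\int_0^u\int\varphi\,\T_{u-s}\psi\,dx\,ds\le\int\bar w\psi\,dx$. This proves (\ref{dual}).

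By (\ref{poisson}) and (\ref{ren}) with $r=0$,
\[
\log\E e^{-X_\Psi}=\int\E_x\big[e^{-A_\infty}-1+A_\infty\big]dx+\int_0^T\!\!\int\E_x\big[e^{-A_u}g(v(\xi_u,u))\big]dx\,dU(u).
\]
We have $\frac12\int\E_xA_\infty^2\,dx=I_T$. By the case $n=3$ above, the first term is $(1+O(\ve_T))I_T$. For the second term use (\ref{dual}), (\ref{g}) and $v\le\ve_T$.
\end{proof}

The next result uses no regularity of $F$.

\begin{proposition}\label{Plin}
Suppose that $U(T)=o(T^\rho)$, $\ve_T\to0$, $I_T=O(1)$ and $U(T)\|\bar w\|_p^p=O(1)$. Then
\[
\log\E e^{-X_\Psi}=I_T+c\int_0^T\|w(r)\|_p^p\,dU(r)+o(1).
\]
\end{proposition}
\begin{proof}
By (\ref{expansion}), it suffices to show that $\sup_r\|w(r)-v(r)\|_p=o(U(T)^{-1/p})$. From (\ref{ren}) and (\ref{kac}),
\[
0\le w(r)-v(r)\le\ve_T\bar w+C\int_0^T\T_u[\bar w^p]\,dU(u).
\]
Fix $\eta>0$, and choose $L$ such that $0<U(u)\le\eta^pu^\rho$ for $u\ge L$. For $u\le L$ we use $\|\T_u[\bar w^p]\|_p\le\ve_T^\beta\|\bar w\|_p$. For $u>L$, (\ref{Lp}) gives
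\[
\|\T_u[\bar w^p]\|_p\le Cu^{-\rho/p}\,U(T)^{-1}\le C\eta\,U(u)^{-1/p}U(T)^{-1}.
\]
As $U$ is right-continuous, $\int_{(L,T]}U^{-1/p}dU\le\int_0^{U(T)}y^{-1/p}dy=CU(T)^{1-1/p}$. Hence
\[
U(T)^{1/p}\sup_r\|w(r)-v(r)\|_p\le C\big(\ve_T+U(L)\ve_T^\beta+\eta\big).
\]
Let $T\to\infty$, and then $\eta\to0$.
\end{proof}

In low dimensions we use (\ref{first}) instead of (\ref{ren}). Put
\[
q(x,r)=\E_x\big[1-e^{-A_S}\big],\qquad\|v\|_*=\sup_{r\ge0}\|v(r)\|_1<\infty.
\]
We shall show that $g(v)$ is close to $q$ far from the origin. A balance of this type governs the survival probability of Bellman--Harris processes with long lifetimes \cite{Va}, and the maximal displacement of branching stable processes \cite{LS}.

Let $n_*$ be the total number of particles in a family, which is finite almost surely. Put $\chi(y)=1-\E(1-y)^{n_*}$ for $0\le y\le1$, and $\chi(y)=1$ for $y>1$. The function $\chi$ is concave and nondecreasing, hence subadditive. On $[0,1]$ it satisfies $\chi(y)=y+(1-y)f(\chi(y))$, that is, $g(\chi(y))=y\,h(1-\chi(y))$. Consequently
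\begin{equation}\label{chi}
\chi(y)\sim(y/c)^{1/p}\ \mbox{ as }y\downarrow0,\qquad C^{-1}y^{1/p}\le\chi(y)\le Cy^{1/p}\ \mbox{ on }[0,1].
\end{equation}

\begin{proposition}\label{Pcomp}
Suppose that $\E S^\theta<\infty$ for some $\theta\in(\rho,1]$, and put $\iota=(\alpha\theta-d\beta)/p>0$. For $z_0\in\Rd\times\R_+$ and $R\ge1$, let $\underline q$ and $\overline q$ be the infimum and supremum of $q$ over
\[
D=\{z_0+(y,s):\ s\ge0,\ |y|/R+s/R^\alpha\le1\}.
\]
Then, with $C$ independent of $\Psi$, $z_0$ and $R$,
\[
(1-CR^{-\iota})\chi(\underline q)-CR^{-d-\iota}\le v(z_0)\le\chi(\overline q)+C(1+\|v\|_*)^{1/p}R^{-d-\iota}.
\]
\end{proposition}
\begin{proof}
Note that $(d+\iota)p=d+\alpha\theta$ and $(d+\iota)\beta=\alpha\theta-\iota$. Fix an integer $N$ with $N\iota\ge d+\iota$. We use the norm $\|(y,s)\|=|y|/R+|s|/R^\alpha$. Under $\PP_0$, the sequence $\Sigma_n=(\xi_{W_n},W_n)$ is a random walk, whose step we denote by $\Delta$. Call a step \emph{big} if its norm exceeds $1/(2N)$, and let $\mathcal B$ be the event that $\Delta$ is big.

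\smallskip\noindent{\bf Step 1. A maximum principle.} Put $\tau_0=0$, and let $\tau_j$ be the first $n>\tau_{j-1}$ with $\|\Sigma_n-\Sigma_{\tau_{j-1}}\|>1/(2N)$. By (\ref{Lp}) and $W_n^\theta\le\sum_{i\le n}(W_i-W_{i-1})^\theta$,
\begin{equation}\label{tau}
\PP(\tau_1\le n)\le C\,\E\big[1\wedge(W_nR^{-\alpha})\big]\le CnR^{-\alpha\theta}.
\end{equation}
Let $C^{-1}R^{-d-\iota}\le\zeta\le1$ and $\lambda=f(\zeta)/\zeta$. Then $1-\lambda=g(\zeta)/\zeta\ge C^{-1}R^{\iota-\alpha\theta}$, so
\[
\E\lambda^{\tau_1}=(1-\lambda)\sum_n\lambda^n\PP(\tau_1\le n)\le CR^{-\alpha\theta}/(1-\lambda)\le CR^{-\iota}.
\]
Suppose that a measurable function $u$ with values in $[0,1]$ satisfies
\begin{equation}\label{sub}
u(z)\le\lambda\,\E[u(z+\Delta);\mathcal B^c],\qquad z\in D.
\end{equation}
Iterate (\ref{sub}) up to the exit time $\tau$ of $z_0+\Sigma_n$ from $D$. If none of the first $\tau$ steps is big, then up to time $\tau$ the walk moves by at most $1/N$ during each interval $[\tau_{j-1},\tau_j]$. In that case $\tau>\tau_N$. Therefore
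\begin{equation}\label{mp}
u(z_0)\le\E\lambda^{\tau_N}=(\E\lambda^{\tau_1})^N\le CR^{-d-\iota}.
\end{equation}

\smallskip\noindent{\bf Step 2. Comparison with constants.} Let $q'\in(0,1]$, $\zeta=\chi(q')$ and $\lambda=f(\zeta)/\zeta$. For $z=(x,r)$, write $z+\Delta=(\xi_S,r+S)$ under $\PP_x$. Subtracting $\zeta=q'+(1-q')f(\zeta)$ from (\ref{first}) gives
\begin{equation}\label{diff}
v(z)-\zeta=(q(z)-q')(1-f(\zeta))+\E_x\big[e^{-A_S}\big(f(v(z+\Delta))-f(\zeta)\big)\big].
\end{equation}
Since $f$ is concave and nondecreasing with $f(0)=0$,
\begin{equation}\label{conc}
-\lambda(\zeta-y)_+\le f(y)-f(\zeta)\le\lambda(y-\zeta)_+,\qquad0\le y\le1.
\end{equation}

\smallskip\noindent{\bf Step 3. Upper bound.} If $(y,s)$ is a big step, then $s^{1/\alpha}+|y|\ge R/C$, and (\ref{heat}) gives $k_s(y)\le Cs^\theta R^{-d-\alpha\theta}$. Integrating first in $y$ and then in $s$,
\[
\E[v(z+\Delta);\mathcal B]\le C\|v\|_*R^{-d-\alpha\theta}.
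\]
Take $q'=\overline q+C_1(1+\|v\|_*)R^{-d-\alpha\theta}$, with $C_1\ge1$ large. Suppose $q'\le1$. For $z\in D$, the first term of (\ref{diff}) is negative and absorbs the contribution of $\mathcal B$, because $1-f\ge h(0)$. By (\ref{conc}), $u=(v-\zeta)_+$ satisfies (\ref{sub}). By (\ref{chi}), $\zeta\ge C^{-1}R^{-d-\iota}$. Hence (\ref{mp}) gives $v(z_0)\le\chi(q')+CR^{-d-\iota}$. This is trivially true if $q'>1$. Subadditivity of $\chi$ and (\ref{chi}) finish the upper bound.

\smallskip\noindent{\bf Step 4. Lower bound.} Take $q'=(1-C_2R^{-\iota})\underline q$, with $C_2$ large. We may assume $C_2R^{-\iota}<1$. By concavity, $\zeta=\chi(q')\ge(1-C_2R^{-\iota})\chi(\underline q)$. So we may also assume $\zeta\ge R^{-d-\iota}$, as otherwise the claim is trivial. Then $\underline q\ge C^{-1}\zeta^p\ge C^{-1}\zeta R^{\iota-\alpha\theta}$. For $z\in D$, the first term of (\ref{diff}) is therefore at least $C^{-1}C_2\zeta R^{-\alpha\theta}$. By (\ref{tau}) with $n=1$, the contribution of $\mathcal B$ is at least $-C\zeta R^{-\alpha\theta}$. For $C_2$ large, (\ref{conc}) shows that $u=(\zeta-v)_+$ satisfies (\ref{sub}). Now apply (\ref{mp}).
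\end{proof}

\begin{corollary}\label{Ccomp}
Under the assumption of Proposition \ref{Pcomp}, put $q^*(x)=\sup\{q(y,r):|y|\ge|x|/2,\ r\ge0\}$. Then, with $C$ independent of $\Psi$,
\begin{gather}
v(x,r)\le Cq^*(x)^{1/p}+C(1+\|v\|_*)^{1/p}(1+|x|)^{-d-\iota},\label{dom}\\
\|v\|_*\le C\Big(1+\int q^*(x)^{1/p}dx\Big).\label{L1}
\end{gather}
\end{corollary}
\begin{proof}
For $|x|\ge2$ take $R=|x|/2$ in Proposition \ref{Pcomp}, and for $|x|<2$ use $v\le1$. This gives (\ref{dom}). Integrating it, $\|v\|_*\le C\int(q^*)^{1/p}dx+C(1+\|v\|_*)^{1/p}$. Since $\|v\|_*<\infty$ and $p>1$, (\ref{L1}) follows.
\end{proof}

\section{Proofs of main results}

We take $\Upsilon=1$; other values change only the notation. Unless otherwise stated,
\[
\Psi(x,s)=H_T^{-1}\sum_{i=1}^n\varphi_i(x)\one_{[0,Tt_i]}(s),\qquad\varphi_i\in\Sc_+,\quad0<t_i\le1,
\]
with $\varphi=\sum_i\varphi_i$ and $\lambda_i=\la\varphi_i,\Lambda\ra$. Then $X_\Psi=\sum_i\la\varphi_i,\J_T(t_i)\ra$ and $w(r)=H_T^{-1}\sum_iG_{Tt_i-r}\varphi_i$. We also use the approximate identity $\varphi^T(y)=T^{d/\alpha}\varphi(T^{1/\alpha}y)$.

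Three standard reductions apply throughout. First, suppose that random vectors satisfy $\E e^{-\lambda\cdot X_T}\to\E e^{-\lambda\cdot X}<\infty$ for all $\lambda\in\R_+^n$. Then $X_T$ converges in law to $X$. Indeed, after tilting by $e^{-\sum x_i}$ the moment generating functions converge near the origin, so the original laws converge vaguely, and hence weakly. Second, every element of $\Sc$ is a difference of two elements of $\Sc_+$. (To dominate $|\psi|$, mollify $x\mapsto\sup_{|y-x|\le1}|\psi(y)|$.) Third, by Mitoma's theorem \cite{Mit}, $\Rightarrow_C$ follows from $\Rightarrow_f$ and tightness in $C[0,1]$ of the pairing with each test function. It is therefore enough to consider test functions in $\Sc_+$.

\subsection{Tightness}

\begin{lemma}\label{Ltight}
Let $\varphi\in\Sc_+$ and $X_T=\la\varphi,\J_T\ra$. Suppose that $X_T\Rightarrow_fX$, that $\E X(t)=0$, and that $\limsup_T\E e^{-X_T(t)}<\infty$, for all $t$. Put
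\[
e_{n,j}(\eta)=\E\big(|X(j/n)-X((j-1)/n)|-\eta\big)_+,\qquad1\le j\le n.
\]
\begin{enumerate}
\item[(a)] If $\sum_je_{n,j}(\eta)\to0$ as $n\to\infty$ for each $\eta>0$, then $X_T$ converges weakly in $C[0,1]$.
\item[(b)] If $X$ is c\`adl\`ag and $\sum_je_{n,j}(\eta)^2\to0$ for each $\eta>0$, then $X_T$ converges weakly to $X$ in the $M_1$ topology.
\end{enumerate}
\end{lemma}
\begin{proof}
The families form a Poisson process, and adding a family increases every increment of $X_T$. By the Harris--FKG inequality \cite[Theorem 20.4]{LP}, two bounded increasing functionals of a Poisson process have nonnegative covariance.

We first derive the maximal inequality of \cite{NW}. Let $s=u_0<\dots<u_N=t$ and $x_j=X_T(u_j)-X_T(s)$. Let $\tau$ be the first $j$ with $x_j>2\eta$. The events $\{\tau\le j\}$ are increasing and the increments are centered. Hence, by Harris--FKG and truncation,
\[
\E[x_N-x_\tau;\tau\le N]=\sum_{j<N}\E[x_{j+1}-x_j;\tau\le j]\ge0.
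\]
It follows that $\eta\,\PP(\tau\le N)\le\E(x_N-\eta)_+$. The same argument applies to $-X_T$. Refining the partition gives
\begin{equation}\label{max}
\eta\,\PP\Big(\sup_{s\le u\le t}|X_T(u)-X_T(s)|>2\eta\Big)\le\E\big(|X_T(t)-X_T(s)|-\eta\big)_+.
\end{equation}

The negative parts of $X_T(t)$ are uniformly integrable. Both $X_T(t)$ and $X(t)$ are centered, so $\E|X_T(t)|\to\E|X(t)|$. Thus $X_T(t)$ is uniformly integrable along every sequence $T\to\infty$. Let $\pi_j$ be the probability in (\ref{max}) for the interval $[(j-1)/n,j/n]$. Then $\limsup_T\pi_j\le e_{n,j}(\eta)/\eta$. The modulus of continuity of $X_T$ at scale $1/n$ exceeds $6\eta$ with probability at most $\sum_j\pi_j$. This proves (a).

For (b) we argue as in \cite{LR}. Let $\omega$ be the supremum, over $t_1\le t\le t_2\le t_1+1/n$, of the distance from $X_T(t)$ to the segment joining $X_T(t_1)$ and $X_T(t_2)$. If $\omega>8\eta$, then some interval $[(j-1)/n,(j+1)/n]$ contains both a rise and a fall of $X_T$ larger than $8\eta$. The first event is increasing and the second is decreasing, and each has probability at most $\pi_j+\pi_{j+1}$. By Harris--FKG,
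\[
\PP(\omega>8\eta)\le\sum_{j<n}(\pi_j+\pi_{j+1})^2\le4\sum_j\pi_j^2.
\]
This tends to $0$ as $T\to\infty$ and then $n\to\infty$. So do $\pi_1$ and $\pi_n$, which control the oscillations at the endpoints. Together with $\Rightarrow_f$, this is Skorokhod's criterion for $M_1$ convergence \cite[Section 12.12]{Wh}.
\end{proof}

We also need the following fact. If $\rho<p$, then (\ref{Lp}) shows that $t\mapsto K_t$ is continuous in $L^p$. For every finite measure $\mu$ on $[0,1]$ we then have
\begin{equation}\label{pvar}
\sum_{j=1}^n\int_0^1\|K_{j/n-r}-K_{(j-1)/n-r}\|_p^p\,\mu(dr)\to0\quad\mbox{as }n\to\infty.
\end{equation}
Indeed, for $x\neq0$ the function $t\mapsto K_t(x)$ is continuous and nondecreasing. So the sum of the $p$-th powers of its increments tends to $0$ and is dominated by $K_1(x)^p$.

\subsection{Proof of Theorem \ref{T1}}

{\bf Step 1. The motion term.} If $d\le\alpha$, then $\rho<p$ and $\rho/p\le d/(2\alpha)$. In this case $b_T^2$ is regularly varying with index $2+2(\nu-\rho)/p>2-d/\alpha$, while $T\Gamma_T$ has index $2-d/\alpha$. Hence $a=0$, and $I_T\to0$ by (\ref{epsI}). If $d>\alpha$, then
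\[
I_T=H_T^{-2}\sum_{i,j}\int_0^{Tt_i}\!\!\int\varphi_i\,G_{Tt_j-r}\varphi_j\,dx\,dr\longrightarrow a^2\sum_{i,j}(t_i\wedge t_j)\int\varphi_i\,G\varphi_j\,dx.
\]
In both cases $T\Gamma_T=O(H_T^2)$, so $\ve_T^2\le C\Gamma_T/T\to0$.

\smallskip\noindent{\bf Step 2. The branching term.} Put $n_T(r)=U(T)b_T^{-p}\|\sum_iG_{T(t_i-r)}\varphi_i\|_p^p$. We claim that, for each $r\in[0,1]$,
\[
n_T(r)\to n(r):=\begin{cases}\|\sum_i\lambda_iK_{t_i-r}\|_p^p,&\rho<p,\\ (\omega_d/\alpha)\,C_{d,\alpha}^p\big(\sum_{t_i>r}\lambda_i\big)^p,&\rho=p,\\ \|\sum_{t_i>r}G\varphi_i\|_p^p,&\rho>p.\end{cases}
\]
For $\rho<p$, scaling gives
\begin{equation}\label{scal}
T^{d/\alpha-1}(G_{Tt}\varphi_i)(T^{1/\alpha}\cdot)=K_t*\varphi_i^T\to\lambda_iK_t\quad\mbox{in }L^p.
\end{equation}
The convergence is uniform in $t\le1$, because $\{K_t:t\le1\}$ is compact in $L^p$. This proves the first case. For $\rho>p$, (\ref{Lp}) gives $\int_0^\infty\|\T_s\varphi\|_p\,ds<\infty$, so $G_{Tt}\varphi_i\to G\varphi_i$ in $L^p$ for $t>0$.

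Let $\rho=p$, so that $(d-\alpha)p=d$. For fixed $t\in(0,1]$, (\ref{heat}) gives
\[
0\le G\varphi_i-G_{Tt}\varphi_i\le CT^{1-d/\alpha},\qquad G_{Tt}\varphi_i(x)\le CT^2|x|^{-d-\alpha}.
\]
Use the first bound on $\{|x|\le T^{1/\alpha}\}$ and the second on its complement. It follows that $G_{Tt}\varphi_i-\one_{\{|x|\le T^{1/\alpha}\}}G\varphi_i$ is bounded in $L^p$. Since $G\varphi_i$ is bounded and $|x|^{d-\alpha}G\varphi_i(x)\to C_{d,\alpha}\lambda_i$ at infinity, the claim follows.

The claim, applied to $\varphi$ alone with $t=1$ and $r=0$, shows that $U(T)\|\bar w\|_p^p=O(1)$. The functions $n_T$ are nonincreasing, and $dU(Tr)/U(T)$ converges weakly on $[0,1]$ to the atomless measure $d(r^\nu)$. Bounding $n_T$ above and below by step functions, we obtain
\[
\int_0^T\|w(r)\|_p^p\,dU(r)=\Big(\frac{b_T}{H_T}\Big)^p\int_0^1n_T(r)\frac{dU(Tr)}{U(T)}\longrightarrow b^p\int_0^1n(r)\,d(r^\nu).
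\]
By Proposition \ref{Plin}, $\E e^{-X_\Psi}$ converges to $\E\exp\{-\sum_i\la\varphi_i,\J(t_i)\ra\}$. This proves (i).

\smallskip\noindent{\bf Step 3. Functional convergence.} We apply Lemma \ref{Ltight}. Since $(|x+y|-\eta)_+\le(|x|-\eta/2)_++(|y|-\eta/2)_+$, the two parts of $\J$ can be estimated separately. By the fourth moment, the Wiener part contributes $O(n^{-2})$ to each $e_{n,j}$.

The $j$-th increment of $\la\varphi,\mathcal X\ra$ has the law of $\sigma_j\Xi$, where $\Xi$ is a fixed centered $p$-stable variable. Since $\PP(|\Xi|>x)\le Cx^{-p}$, it contributes at most $C_\eta\sigma_j^p$. If $p=2$, it also contributes at most $C_\eta\sigma_j^4$. If $\rho<p$, then $\sum_j\sigma_j^p\to0$ by (\ref{pvar}). If $\rho\ge p$, then $\sigma_j^p=C((j/n)^\nu-((j-1)/n)^\nu)$, so $\sum_j\sigma_j^{2p}\to0$. In this case $\la\varphi,\mathcal X\ra$ is a stable L\'evy process run with the clock $t^\nu$. Thus condition (a) of Lemma \ref{Ltight} holds in case (ii), and condition (b) in case (iii).\qed

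\subsection{Proof of Theorem \ref{T2}}

Take $\Psi=\lambda\varphi\one_{[0,T]}$ with $T$ fixed, and let $\lambda\downarrow0$ in (\ref{expansion}). By (\ref{ren}), $v(r)/\lambda\to G_{T-r}\varphi$ pointwise, dominated by $G_T\varphi$. Hence $s_T^2=\mathrm{Var}\,\la\varphi,J(T)\ra$ is given by
\begin{equation}\label{var}
s_T^2=2\int_0^T(T-s)\int\varphi\,\T_s\varphi\,dx\,ds+2c\int_0^T\|G_{T-r}\varphi\|_2^2\,dU(r).
\end{equation}
Since $G_T=G_{T/2}+\T_{T/2}G_{T/2}$, we have $\|G_{T-r}\varphi\|_2\ge\frac12\|G_T\varphi\|_2$ for $r\le T/2$. Since $1+U$ is subadditive, $U(T)\le1+2U(T/2)$. Also $\int\varphi\,\T_s\varphi\,dx\ge C^{-1}s^{-d/\alpha}$ for $s\ge1$. So for large $T$,
\[
Cs_T^2\ge T\Gamma_T,\qquad Cs_T^2\ge U(T)\|G_T\varphi\|_2^2\ge C^{-1}U(T)T^{2-d/\alpha}.
\]

If $U(T)=o(T^{d/\alpha})$, these bounds and (\ref{epsI}) verify the hypotheses of Proposition \ref{Plin} for $H_T=s_T$ and $\Psi=\lambda H_T^{-1}\varphi\one_{[0,T]}$. By (\ref{var}), $\log\E e^{-X_\Psi}\to\lambda^2/2$ for every $\lambda\ge0$. This proves asymptotic normality.

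Otherwise $s_T\ge T/C$ along a sequence $T\to\infty$. Since $J(T)\ge0$, the normalized variables are bounded below by a constant along that sequence. They cannot have a normal limit.\qed

\subsection{Proof of Theorem \ref{T3}}

Here $H_T=T$, and $\rho\le1<p$ because $U(T)=O(T)$. By (\ref{epsI}), $\ve_T\to0$ and $I_T\to0$. Put
\[
V_T(r)=T^{d/\alpha}v(T^{1/\alpha}\cdot,Tr),\qquad w^*_T(r)=T^{d/\alpha}w(T^{1/\alpha}\cdot,Tr),\qquad w^*(r)=\sum_i\lambda_iK_{t_i-r}.
\]
These functions vanish for $r\ge1$. The rescaling multiplies $L^p$ norms by $T^{\rho/p}$. By (\ref{scal}), $w_T^*(r)\to w^*(r)$ in $L^p$ uniformly in $r$, and $\|\bar w\|_p=O(T^{-\rho/p})$.

\smallskip\noindent{\bf Step 1. A contraction.} Let $m_T(du)=T^{-\rho}\one_{\{u>1/T\}}dU(Tu)$. Then $m_T\to m$ weakly on $[0,1]$, and $m_T([0,u])\le Cu^\rho$. Integrating by parts, we get for $\mu=m$ and $\mu=m_T$
\begin{equation}\label{small}
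\int_0^\eta u^{-\rho/p}\mu(du)\le C\eta^{\rho\beta/p},\qquad0<\eta\le1.
\end{equation}
For nonnegative $V$ vanishing on $[1,\infty)$, put
\[
\K_\mu V(r)=c\int_0^1\T_u[V(r+u)^p]\,\mu(du),\qquad\|V\|_{(L)}=\sup_re^{Lr}\|V(r)\|_p.
\]
Restrict attention to a set on which $\sup_r\|V(r)\|_p$ is bounded. There H\"older's inequality gives $\|V(r)^p-V'(r)^p\|_1\le C\|V(r)-V'(r)\|_p$. By (\ref{Lp}), $\K_\mu$ is Lipschitz for $\|\cdot\|_{(L)}$ with constant $C\int_0^1e^{-Lu}u^{-\rho/p}\mu(du)$. By (\ref{small}) we can fix $L$ so that this is at most $1/2$ for $m$ and all $m_T$.

Hence $V\mapsto(w^*-\K_mV)_+$ has a unique fixed point $V$ among the continuous $L^p$-valued functions with $0\le V\le w^*$. Every nonnegative continuous solution of (\ref{V}) is such a fixed point, so there is at most one.

\smallskip\noindent{\bf Step 2. The equation for $V_T$.} We claim that
\begin{equation}\label{VT}
V_T=w_T^*-\K_{m_T}V_T+\mathcal E_T,\qquad\sup_r\|\mathcal E_T(r)\|_p\to0.
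\end{equation}
We modify (\ref{ren}) in four ways, each with an $L^p$ error $o(T^{-\rho/p})$.
\begin{itemize}
\item Replacing $\E_x[1-e^{-A_\infty}]$ by $w$ costs at most $\ve_T\|\bar w\|_p$, by (\ref{kac}).
\item Discarding the integral over $u\le1$ costs at most $CU(1)\ve_T^\beta\|\bar w\|_p$.
\item We drop the factor $e^{-A_u}$. The function $x\mapsto\E_x[(1-e^{-A_u})\psi(\xi_u)]$ has $L^1$ norm at most $\ve_T\|\psi\|_1$, by (\ref{dual}), and supremum at most $Cu^{-d/\alpha}\|\psi\|_1$. So its $L^p$ norm is at most $C\ve_T^{1/p}u^{-\rho/p}\|\psi\|_1$. We use this with $\psi=g(v(r+u))\le C\bar w^p$.
\item We replace $g(v)$ by $cv^p$, using $|g(v)-cv^p|=o(1)\bar w^p$ and (\ref{Lp}).
\end{itemize}
The last two changes cost $o(1)\|\bar w\|_p^p\int_{(1,T]}u^{-\rho/p}dU(u)$, which is $o(T^{-\rho/p})$ by (\ref{small}). Rescaling gives (\ref{VT}).

\smallskip\noindent{\bf Step 3. Convergence.} For $\eta>0$, the map $(u,r)\mapsto\T_u[V(r+u)^p]\in L^p$ is uniformly continuous on $[\eta,1]\times[0,1]$. Together with (\ref{small}), this gives $\|\K_{m_T}V-\K_mV\|_{(L)}\to0$. As $V_T\ge0$, we may take positive parts in (\ref{VT}). Comparing with $V=(w^*-\K_mV)_+$ yields
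\[
\|V_T-V\|_{(L)}\le\tfrac12\|V_T-V\|_{(L)}+o(1).
\]
So $V_T\to V$. Passing to the limit in (\ref{VT}) shows that $V$ solves (\ref{V}). By (\ref{expansion}),
\[
\log\E e^{-X_\Psi}=o(1)+(c+o(1))\int_0^1\|V_T(r)\|_p^p\,T^{-\rho}dU(Tr)\longrightarrow c\int_0^1\|V(r)\|_p^p\,m(dr).
\]
The variables $\la\varphi_i,J(Tt_i)\ra/T$ are nonnegative with constant means, hence tight. The limit above depends on $\varphi_i$ only through $\lambda_i$. Therefore $T^{-1}J(T\cdot)\Rightarrow_fY\Lambda$, where $Y$ satisfies (\ref{LY}). Infinite divisibility and monotonicity pass to the limit.

\smallskip\noindent{\bf Step 4. Tightness.} Let $\la\varphi,\Lambda\ra=1$ and $X(t)=Y(t)-t$. Apply (\ref{expansion}) to $\Psi=\lambda T^{-1}\varphi\one_{[Ts,Tt]}$, and use $v\le w$, (\ref{scal}) and Fatou's lemma. This gives
\[
\E e^{-\lambda(X(t)-X(s))}\le e^{c\lambda^p\sigma(s,t)},\qquad\sigma(s,t)=\int_0^1\|K_{t-r}-K_{s-r}\|_p^p\,m(dr).
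\]
Taking $s=0$, using Jensen's inequality and letting $\lambda\downarrow0$, we get $\E X(t)\ge0$. Fatou's lemma gives $\E Y(t)\le t$. So $X$ is centered. Since $(|x|-\eta)_+\le C_\eta(e^{-x}-1+x)$, the case $\lambda=1$ yields
\[
\E(|X(t)-X(s)|-\eta)_+\le C_\eta\,\sigma(s,t).
\]
By (\ref{pvar}), Lemma \ref{Ltight}(a) applies. This proves $\Rightarrow_C$ and the continuity of $Y$. Finally, $V\not\equiv0$ when $w^*\not\equiv0$. So (\ref{LY}) gives $\E e^{-Y(t)}>e^{-t}$ for $t>0$, and $Y(t)$ is not constant.\qed

\subsection{Proof of Theorem \ref{T4}}

In (i)--(iii), fix $\theta\in(\rho,\gamma\wedge1)$. Then $\E S^\theta<\infty$, so Proposition \ref{Pcomp} applies. We must find the limit of
\[
-\log\E\exp\Big\{-\sum_i\la\varphi_i,J(Tt_i)\ra/H_T\Big\}=\int v(x,0)\,dx.
\]
By (\ref{kac}), $(1-\ve_T)\hat q\le q\le\hat q$, where
\[
\hat q(x,r)=\E_xA_S=H_T^{-1}\sum_i\int_0^{(Tt_i-r)_+}\bar F(s)\T_s\varphi_i(x)\,ds.
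\]

Let $\mathcal L<\infty$ be the sum of all lifetimes in a family. Since $H_T\to\infty$, we have $\|v\|_\infty\le\E[1\wedge(\|\varphi\|_\infty\mathcal L/H_T)]\to0$. In each case we shall check that $\int(q^*)^{1/p}dx=O(1)$. Corollary \ref{Ccomp} then gives $\|v\|_*=O(1)$ and
\begin{equation}\label{dom2}
v(x,0)\le Cq^*(x)^{1/p}+e_T(x),\qquad e_T(x)=\min\big(\|v\|_\infty,C(1+|x|)^{-d-\iota}\big),
\end{equation}
where $\int e_T\,dx\to0$.

\smallskip\noindent{\bf Proof of (i).} Here $H_T$ has index $1+\rho-\gamma>1-\delta$, so $\ve_T\to0$ by (\ref{epsI}). Scaling gives
\begin{equation}\label{qscal}
T^{dp/\alpha}\hat q(T^{1/\alpha}y,Tr)=\sum_i\int_0^{(t_i-r)_+}\frac{\bar F(Ts)}{\bar F(T)}(k_s*\varphi_i^T)(y)\,ds.
\end{equation}
Choose $\gamma_1$ with $\gamma\vee1<\gamma_1<1+\rho$. By Potter's bounds \cite[Theorem 1.5.6]{BGTe}, $\bar F(Ts)/\bar F(T)\le C(s+1/T)^{-\gamma_1}$ for $s\le1$. By (\ref{heat}) and $\gamma_1>1$, the integrands in (\ref{qscal}) are therefore at most
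\begin{equation}\label{maj}
Cs^{1-\gamma_1}(s^{1/\alpha}+|y|)^{-d-\alpha}.
\end{equation}
The integral of (\ref{maj}) over $0<s\le1$ is at most $C\Theta(y)$, where
\[
\Theta(y)=\min\big(|y|^{-d-\alpha(\gamma_1-1)},|y|^{-d-\alpha}\big).
\]
The function $\Theta^{1/p}$ is integrable, because $\alpha(\gamma_1-1)<d\beta<\alpha$. Since $T^{dp/\alpha}q^*(T^{1/\alpha}y)\le C\Theta(y)$, we have $\int(q^*)^{1/p}dx=O(1)$.

Let $y_T\to y\ne0$ and $r_T\to0$. Dominated convergence in (\ref{qscal}) gives
\begin{equation}\label{Q}
T^{dp/\alpha}q(T^{1/\alpha}y_T,Tr_T)\to Q(y),
\end{equation}
with $Q(y)=\sum_i\lambda_i\int_0^{t_i}s^{-\gamma}k_s(y)\,ds$. Apply Proposition \ref{Pcomp} with $z_0=(T^{1/\alpha}y,0)$ and $R=T^{1/\alpha}/\log T$. Since $R^{-d-\iota}=o(T^{-d/\alpha})$, (\ref{Q}) and (\ref{chi}) yield
\[
T^{d/\alpha}v(T^{1/\alpha}y,0)\to(Q(y)/c)^{1/p},\qquad y\ne0.
\]
By (\ref{dom2}) and dominated convergence, applied to $(v-e_T)_+$ after rescaling,
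\begin{equation}\label{limv}
\int v(x,0)\,dx\to\int(Q(y)/c)^{1/p}dy=-\log\E e^{-\mathsf N(Q)}.
\end{equation}
Since $\mathsf N(Q)=\sum_i\lambda_iY(t_i)$, this proves $\Rightarrow_f$.

We have $\mathsf N(\Theta)<\infty$ almost surely, so $Y$ is continuous by dominated convergence. The modulus of continuity of a nondecreasing function at scale $1/n$ is at most twice its largest increment on the grid of mesh $1/n$. Tightness therefore follows from $\Rightarrow_f$ and the continuity of $Y$.

\smallskip\noindent{\bf Proof of (ii).} Now $\gamma=p/\alpha<1+\rho$ and $T^{1+\rho}\bar F(T)\sim\ell H_T$. So the bounds (\ref{maj}) and (\ref{dom2}) remain valid, and only the limit in (\ref{Q}) changes.

For the starting point $(x,r)=(T^{1/\alpha}y_T,Tr_T)$, put $\Phi_T(s)=\E_x[1-e^{-A_{Ts}}]$. Then
\[
T^{dp/\alpha}q(x,r)=\int_0^1T^\gamma\bar F(Ts)\,d\Phi_T(s).
\]
Let $L^z(t)$ be the local time of $\xi$. It is jointly continuous \cite{Bo}, and compactly supported in $z$. By scaling,
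\[
\Phi_T(s)=\E_0\Big[1-\exp\Big\{-\sum_i\int\varphi_i^T(y_T+z)L^z(s\wedge(t_i-r_T))\,dz\Big\}\Big].
\]
This converges to $\Phi(s)=\E_y[1-\exp\{-\sum_i\lambda_iL^0(s\wedge t_i)\}]$. On $[\eta,1]$ we have $T^\gamma\bar F(Ts)\to\ell s^{-\gamma}$ uniformly. Since $d\Phi_T(s)\le(k_s*\varphi^T)(y_T)\,ds$, the bound (\ref{maj}) shows that the integral over $[0,\eta]$ is small with $\eta$, uniformly in $T$. Hence (\ref{Q}) holds with
\[
Q(y)=\ell\int_0^\infty s^{-\gamma}d\Phi(s)=\int_0^\infty\ell\gamma s^{-\gamma-1}\Phi(s)\,ds.
\]
As before, (\ref{limv}) follows. By the Poisson formula, $\E[e^{-\sum_i\lambda_iY(t_i)}\mid\mathsf N]=e^{-\mathsf N(Q)}$. This proves $\Rightarrow_f$.

Finally, $\E[Y(1)\mid\mathsf N]=\ell\iint_0^1s^{-\gamma}k_s(y)\,ds\,\mathsf N(dy)\le C\mathsf N(\Theta)<\infty$. So the series defining $Y$ converges uniformly on $[0,1]$, and $Y$ is continuous. Tightness follows as in (i).

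\smallskip\noindent{\bf Proof of (iii).} Here $\gamma=1+\rho\in(1,2)$, and $\ve_T\le C(\log T)^{1-p}\to0$. By (\ref{heat}),
\[
q^*(x)\le CH_T^{-1}\min\big(1,\ |x|^{-dp},\ T^{2-\gamma}|x|^{-d-\alpha}\big).
\]
The last two terms are equal at $|x|=T^{1/\alpha}$. Hence $\int(q^*)^{1/p}dx=O(1)$. For small $\eta>0$, let $\mathcal A=\{T^\eta\le|x|\le T^{1/\alpha-\eta}\}$. By (\ref{dom2}), the integral of $v(\cdot,0)$ outside $\mathcal A$ is at most $C\eta+o(1)$.

For $x\in\mathcal A$ take $z_0=(x,0)$ and $R=|x|/\log|x|$. Rescale $\hat q$ as in (\ref{qscal}), with $|x|^\alpha$ in place of $T$. The upper limits of integration now tend to infinity, and the integrands are dominated by $Cs^{1-\gamma}(1+s^{1/\alpha})^{-d-\alpha}$, which is integrable on $(0,\infty)$. With $\lambda=\sum_i\lambda_i$, we obtain
\[
q=(1+o(1))H_T^{-1}\ell B\lambda\,|x|^{-dp}\quad\mbox{on }D,\quad\mbox{uniformly in }x\in\mathcal A.
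\]
Also $R^{-d-\iota}=o(|x|^{-d}/\log T)$ uniformly on $\mathcal A$. Proposition \ref{Pcomp} and (\ref{chi}) give
\[
\int_{\mathcal A}v(x,0)\,dx=(1+o(1))\frac{(\ell B\lambda/c)^{1/p}}{\log T}\int_{\mathcal A}|x|^{-d}dx\longrightarrow\omega_d\Big(\frac1\alpha-2\eta\Big)\Big(\frac{\ell B\lambda}c\Big)^{1/p}.
\]
Letting $\eta\to0$ proves (iii).

\smallskip\noindent{\bf Proof of (iv).} Choose $\theta\in(\rho,1]$ with $\theta+\delta\le\gamma'$. Let $O$ be an open ball, let $\tau_O$ be its entrance time for $\xi$, and fix $0\ne\varphi\in\Sc_+$. On the closure of $O$ we have $G_{2+s}\varphi\ge C^{-1}(1+s)^{1-\delta}$. By the strong Markov property and (\ref{heat}),
\[
C^{-1}(1+s)^{1-\delta}\,\PP_x(\tau_O\le s)\le G_{2+2s}\varphi(x)\le C(1+s)^{1+\theta}(1+|x|)^{-d-\alpha\theta}.
\]
Take $\Psi(x,s)=n\one_O(x)\one_{[0,n]}(s)$. Then
\[
q(x,r)\le\PP_x(\tau_O\le S)\le C\,\E(1+S)^{\theta+\delta}\,(1+|x|)^{-(d+\iota)p}.
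\]
By (\ref{L1}), $\int v(x,0)\,dx$ is bounded uniformly in $n$. As $n\to\infty$, this integral increases to the expected number of families that spend positive time in $O$. So there are almost surely finitely many such families. Paths are right-continuous and $O$ is open, so no other family visits $O$. Each family consists of finitely many particles with finite lifetimes, and (iv) follows.\qed

\end{document}
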